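\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EDD}[1]{\epsilon(#1)}

\begin{document}

\title{Solving by monodromy in time linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical algebraic geometry, monodromy, witness sets, bottlenecks}
\subjclass[2020]{14Q65, 65H14, 68W30}

\begin{abstract}
Suppose that we are given equations for an irreducible variety $X$ of
degree $\delta$ and one point on $X$. We show that the well-conditioned
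points of any linear section of complementary dimension can be computed
with $\delta\cdot s^{O(1)}$ bit operations. Here $s$ bounds the input
size and the logarithm of the condition number, at the solutions and
along some paths in $X$ leading to them. The paths are unknown and may
have any length. No B\'ezout number or degree of an auxiliary variety
enters the bound, and nothing is assumed about the distribution of
monodromy permutations. A similar result holds for parametrized
families, with $\delta$ the number of solutions. The proof rests on a
quantitative form of the connectedness theorem for general line
sections. As an application we compute bottlenecks of two varieties in
time linear in the product of their Euclidean distance degrees.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\PP^n$ be an irreducible variety of degree $\delta$ and
codimension $c$, given as a component of the zero set of a system of
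forms $F$, and let $L$ be a linear space of dimension $c$. Many tasks in
numerical algebraic geometry amount to finding the isolated points of
$X\cap L$. For general $L$ these form a witness set of $X$. The
bottleneck problem of Eklund \cite{Ek} is the case where $X$ is a
Euclidean distance correspondence. Once a witness set is known, it can
be moved to $L$ by a homotopy with $\delta$ paths, which is the optimal
number. This leaves open how to find the start points and how much the
continuation costs. Our goal is to do the whole computation in time
proportional to $\delta$, starting from a single point $z_0\in X$.

In practice this is done by monodromy: the known points are carried
around random loops until no new ones appear. Duff, Hill, Jensen, Lee,
Leykin and Sommars \cite{DHJLLS} showed that the expected number of paths
is linear in $\delta$ if the loops induce uniformly random permutations.
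That assumption can fail badly, for instance when $X$ has a narrow
bottleneck (Example~\ref{ex:conic}).

Call $z\in X$ \emph{$s$-regular} if the $c$-th singular value of the
Jacobian matrix $J_F(z)$ is at least $2^{-s}$, where $\|z\|=1$. Suppose
that the input has size at most $s$. The main result,
Theorem~\ref{thm:sections}, is a randomized algorithm which uses
\[
\delta\cdot s^{O(1)}
\]
bit operations and finds every point of $X\cap L$ that has condition
number at most $2^s$ and can be joined to $z_0$ by a path of $s$-regular
points. The variety may be singular, the system may be overdetermined and
have other components, and $X\cap L$ may have excess components. If $X$
is smooth and $s$-regular everywhere, the condition on paths is automatic
and we obtain a full witness set (Corollary~\ref{coro:witness}). In
general the condition cannot be dropped. Theorem~\ref{thm:family} is the
corresponding result for a family of systems $f(t,x)=0$ with parameters
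$t\in\CC^k$, subject to a growth condition. There $\delta$ is the number
of solutions of a general member.

The difficulty is that a good path may run anywhere in a space of high
dimension, while we can only afford to search curves. A general curve
section of $X$ is connected, but this does not say that it is connected
through well-conditioned points. The main idea is a change of variables.
If $P$ is the Jacobian determinant of the family and $M$ is large enough,
then $t/P^{1/M}$ defines a finite map, under which the well-conditioned
region is essentially the preimage of a ball. The radius at which a set of sheets
becomes connected to the other sheets is then a radius of convergence.
Radii of convergence can be detected on random lines.

Section~\ref{sec:families} fixes the model of computation. The
connectedness result is Theorem~\ref{thm:lines}. The algorithm for
families is given in Section~\ref{sec:algorithm} and applied to linear
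sections and bottlenecks in Section~\ref{sec:sections}.
Sections~\ref{sec:examples} and~\ref{sec:efficiency} contain examples and
comments on the bounds.

\subsection{Applications to real geometry}
A bottleneck of two smooth varieties $X,Y\subseteq\CC^n$ is a line normal
to $X$ at a point $x$ and to $Y$ at a point $y\ne x$. The distance
between disjoint compact real varieties is attained at a bottleneck. The
reach of a compact submanifold of $\RR^n$ is determined by its curvature
and its narrowest bottleneck \cite{AKCMRW}, and such feature sizes govern
the sampling density needed to recover homology \cite{DEEGH}.

The homotopy of \cite{Ek} finds the isolated bottlenecks with
$\EDD{X}\EDD{Y}$ paths, where $\EDD{X}$ is the Euclidean distance degree.
It is observed there that computing the start points can take
exponentially many more paths than this. Corollary~\ref{coro:bottlenecks}
gives the bound $\EDD{X}\EDD{Y}s^{O(1)}$ for the entire computation. It
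is thus a bit complexity bound in terms of geometric invariants, of the
kind proposed at the end of \cite{Ek}.

\subsection{Related work and future developments}
Monodromy was introduced as a tool for irreducible decomposition in
\cite{SVW}. The closest earlier work is \cite{DHJLLS,BDLS}, where paths
are counted in a probabilistic model. Certified computation of monodromy
permutations is treated in \cite{DL}. Symbolic methods
\cite{GLS,HKPSW} take time polynomial in the degrees involved, but their
bounds are at least quadratic, also in the sharp form for generic dense
systems \cite{HL}. We are not aware of an earlier linear bound for
recovering a witness set from one point.

Several ingredients are known. Theorem~\ref{thm:lines} is a quantitative
relative of the theorems of Bertini and Zariski. Lemma~\ref{lemma:hartogs}
is a version of a principle going back to Hartogs, see \cite{Al,SiW}, and
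the merging of classes in rounds is as in Bor\r{u}vka's spanning tree
algorithm. Covers by logarithmically many analytic charts are studied in
\cite{FY}, and piecewise approximation of low degree is used for
univariate root finding in \cite{Mo}. Certified Taylor approximations of
solution paths appear in \cite{GL}. Intersecting a curve with one
equation at a time, as we do in Section~\ref{sec:sections}, is the scheme
of the Kronecker solver \cite{GLS} and of regeneration \cite{HSW}.

It would be interesting to obtain generators of the monodromy group, and
not only an orbit, within the same bound.

\section{Families of polynomial systems} \label{sec:families}
Let $s\ge2$ be an integer. A list of at most $s$ polynomials has
\emph{size at most $s$} if it is computed by a division-free arithmetic
circuit with at most $s$ nodes, formal degree at most $s$, and constants
of modulus at most $1$. Constants and variables both count as having
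formal degree $1$. The number of variables and the degrees are then at
most $s$, and the moduli of the coefficients of each polynomial sum to at
most $2^{s^2}$. A system with integer coefficients, written as a list of
monomials, has size polynomial in its length and degree. The size grows
polynomially when we take derivatives, determinants \cite{Be} or
homogenizations, or make affine substitutions with coefficients bounded
by $2^s$.

We write $\poly(s,K)$ for a quantity bounded by a universal polynomial in
$s$ and $K$, and simply $\poly$ when the arguments are clear. Logarithms
are to base $2$. A \emph{random} vector or matrix has independent entries
with real and imaginary parts uniform in $[-1,1]$. Complex numbers,
whether random or part of the input, are accessed through their binary
expansions. Rounding the constants of a circuit to $b$ bits changes the
coefficients by at most $2^{\poly(s)-b}$.

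Our algorithms receive $s$ as input. All claims about their output and
running time hold \emph{with high probability}, meaning with probability
at least $1-2^{-s}$. Each exceptional event below can be given
probability at most $2^{-b}$ at a cost polynomial in $b$, so we may take
union bounds over $2^{\poly}$ events.

Let $f=(f_1,\dots,f_c)$ be polynomials in $(t,x)\in\CC^k\times\CC^c$, with
$k,c\ge1$, and put $\Delta=\det(\partial f/\partial x)$.

\begin{lemma} \label{lemma:newton}
Let $f$ have size at most $s$ and let $K\ge1$. The following holds for
all $B$ exceeding a bound $\poly(s,K)$. If $\|t\|,\|y\|\le2^K$,
$|\Delta(t,y)|\ge2^{-K}$ and $\|f(t,y)\|\le2^{-3B}$, then $f(t,\cdot)$
has exactly one zero $x$ with $\|x-y\|\le2^{-B}$. It depends
holomorphically on $(t,y)$, satisfies $\|x-y\|\le2^B\|f(t,y)\|$, and can
be approximated to $b$ bits in time $\poly(s,K,b)$.
\end{lemma}
\begin{proof}
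Let $J=(\partial f/\partial x)(t,y)$. The norm of $J^{-1}$ and the second
derivatives of $f$ near $(t,y)$ are at most $2^{\poly}$. Hence
$x\mapsto x-J^{-1}f(t,x)$ maps the ball to itself and contracts it by a
factor $1/2$.
\end{proof}

To \emph{compute} a point means to produce an approximation $y$ as in the
lemma. We also need to recognize points that have been computed before.
They will always belong to a fixed set of $2^{\poly}$ points, of norm at
most $2^{\poly}$ and at mutual distances at least $2^{-\poly}$. Take a
cubical grid fine enough to separate these points and shift it at random.
With high probability they are all at distance at least $2^{-\poly}$ from
the walls. The cell of a point can then be found from an approximation
and used as a key in a search tree, at cost $\poly$ per operation.

\begin{defn}
A \emph{family of size $s$} consists of polynomials $f_1,\dots,f_c,P'$ of
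size at most $s$ and a union $V$ of connected components of the manifold
$\{f=0,\ P\ne0\}$, where $P=\Delta P'$, such that
\begin{equation} \label{eq:growth}
|P(t,x)|\,(1+\|x\|)\le(2+\|t\|)^s\qquad\text{on }V.
\end{equation}
Its \emph{degree} $\delta$ is the number of points of $V$ over a general
$t\in\CC^k$. A point of $V$ has \emph{depth at most $K$} if
$\|t\|\le2^K$ and $|P|\ge2^{-K}$. A path has depth at most $K$ if all its
points do.
\end{defn}

If the solutions satisfy $\|x\|\le(2+\|t\|)^s$, we may take $P'=1$ and
get a family of size $\poly(s)$. The factor $P'$ serves to clear poles.
Some choice of $P'$ always does so, but its size counts towards $s$.
Algorithms are given $f$ and $P'$, but no description of $V$.

By B\'ezout's theorem $\delta\le s^s$. At a point of depth at most $K$,
both $\|x\|$ and $1/|\Delta|$ are at most $2^{\poly(s,K)}$, and these
points form a compact set. The projection $t:V\to\CC^k$ is a local
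biholomorphism. Let $N(t)$ be the product of the values of $P$ over a
general $t$. By (\ref{eq:growth}) and Liouville's theorem, $N$ extends to
a nonzero polynomial of degree at most $s\delta$. We have
$|P|\ge|N(t)|(2+\|t\|)^{-s(\delta-1)}$ on $V$. Hence the projection is
proper over $\{N\ne0\}$, and it is a covering with $\delta$ sheets there.

If $2^{-\poly}\le\|\lambda\|\le2^{\poly}$, the substitution
$t=\tau\lambda$ gives a family with one parameter $\tau$, of size $\poly$
and degree at most $\delta$. We call it the \emph{curve over
$\CC\lambda$}. Depths change by at most $\poly$ under this substitution.

\section{Monodromy along random lines} \label{sec:lines}
We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If a real
polynomial of degree $d$ is bounded by $1$ in modulus on a subset of
relative volume $\eta$ of a convex body in $\RR^m$, then it is bounded by
$(4m/\eta)^d$ on the body. For a polynomial $Q$ of degree $d$ on $\CC^m$
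this gives, for random $a$,
\begin{equation} \label{eq:remez}
|Q(a)|\ge(\eta/8m)^d\max|Q|\qquad\text{with probability at least }1-\eta,
\end{equation}
where the maximum is over the cube from which $a$ is drawn.

\begin{lemma} \label{lemma:hartogs}
Let $Q$ be a holomorphic germ at $0\in\CC^m$ and let $\lambda$ be random.
Suppose that with probability at least $\eta$ the germ
$\tau\mapsto Q(\tau\lambda)$ extends holomorphically to $|\tau|<R$. Then
$Q$ extends holomorphically to the ball of radius $\eta R/(32m)$.
\end{lemma}
\begin{proof}
Let $Q=\sum Q_d$ be the homogeneous expansion. For each $\lambda$ as in
the statement, $\sup_d|Q_d(\lambda)|(R/2)^d$ is finite. It is therefore
bounded by some constant $C$ on a set of probability $\eta/2$. The Remez
inequality gives $|Q_d|\le C(32m/\eta R)^d$ on the cube, which contains
the unit ball.
\end{proof}

\begin{lemma} \label{lemma:tube}
Let $Q$ be a nonzero polynomial of degree $d$ on $\CC^m$. A random point
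$a$ is within distance less than $\rho$ of a zero of $Q$ with probability
at most $(2m)^{O(m)}d\rho^2$.
\end{lemma}
\begin{proof}
If $a$ is such a point and $Q(a)\ne0$, apply Lemma~\ref{lemma:hartogs} to
$1/Q(a+\cdot)$. It shows that for at least half of all $\lambda$, the
polynomial $Q(a+\tau\lambda)$ has a zero with $|\tau|<64m\rho$. Now fix
$\lambda$. On almost every complex line parallel to $\lambda$, the points
$a$ with this property fill at most $d$ discs of radius
$64m\rho\|\lambda\|$. The bound follows from Fubini's theorem.
\end{proof}

A family of size $s$ is \emph{centered} if $N$ has no zero with
$\|t\|<2^{-s}$. By Lemma~\ref{lemma:tube}, a random translation of $t$
turns any family of size $s$ into a centered family of size $\poly(s)$,
with high probability. For the rest of this section $V$ is centered. Let
$W$ be the fiber over $t=0$ and put
\[
M=s+1,\qquad \nu=\frac{\|t\|}{|P|^{1/M}},\qquad E=2M-\log|P|,\qquad
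\theta=\frac{2^{-s}}{2s+1}.
\]
On each of the $\delta$ sheets over the ball $\|t\|<2^{-s}$, the function
$E$ is positive and pluriharmonic. Let $p$ lie on the sheet of $w\in W$
with $\|t(p)\|\le\theta$. Harnack's inequality on a complex line through
$0$ gives
\begin{equation} \label{eq:harnack}
(1+1/s)^{-1}\le E(p)/E(w)\le1+1/s.
\end{equation}
Outside this ball we use $|P|\le(2+\|t\|)^{M-1}$. For $r\ge2$ it gives
\begin{equation} \label{eq:outside}
\nu\le r,\quad\|t\|\ge\theta\qquad\Longrightarrow\qquad
\|t\|\le(2r)^M,\quad|P|\ge(\theta/r)^M.
\end{equation}
In particular the sets $\{\nu\le r\}$ are compact.

\begin{lemma} \label{lemma:descent}
Let $p\in V$ have depth at most $K$. There is a path of depth
$\poly(s,K)$, lying over $\CC\,t(p)$, from $p$ to a point $w\in W$ with
\[
E(w)\le(1+1/s)\bigl(E(p)+M\log\max(1,\|t(p)\|/\theta)\bigr).
\]
\end{lemma}
\begin{proof}
If $\|t(p)\|\le\theta$, move radially in the sheet of $p$ and use
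(\ref{eq:harnack}). Otherwise let $\lambda=t(p)/\|t(p)\|$. On the curve
over $\CC\lambda$ the holomorphic function $\tau^M/P$ has modulus
$\nu^M$, so it is proper. It is therefore a branched covering of $\CC$ on
each component, and the segment from its value at $p$ to $0$ lifts to a
path starting at $p$. Follow this path to the first point $q$ with
$\|t(q)\|=\theta$. Since $\nu$ decreases along it, its depth is bounded
by (\ref{eq:outside}), and $|P(q)|\ge|P(p)|(\theta/\|t(p)\|)^M$. Now apply
the first case to $q$.
\end{proof}

The next lemma is the key step.

\begin{lemma} \label{lemma:cut}
Let $S\subset W$, $r>0$ and $0<\eta<1$. Suppose that a path in
$\{\nu<r\}$ joins $S$ to $W\setminus S$. Then for random $\lambda$, with
probability at least $1-\eta$, some path in $\{\nu<64k^2r/\eta\}$ lying
over $\CC\lambda$ joins $S$ to $W\setminus S$.
\end{lemma}
\begin{proof}
Consider the unramified covering
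\[
Z=\{(p,a)\in V\times\CC: a^MP(p)=1\}
\]
of $V$ and the holomorphic map $\xi:Z\to\CC^k$, $\xi(p,a)=a\,t(p)$. Since
$\|\xi\|=\nu$, this map is proper. The fiber $\xi^{-1}(0)$ is the finite
set of points over $W$. At these points $d\xi=a\,dt$, so $\xi$ has a
local inverse $\psi_z$ with $\psi_z(0)=z$ for each $z\in\xi^{-1}(0)$. Let
$\tilde S$ be the set of points over $S$. Choose a linear function $y$ of
$(t,x,a)$ that is injective on $\xi^{-1}(0)$ and put
\[
Q(\xi,Y)=\prod_{z\in\tilde S}\bigl(Y-y(\psi_z(\xi))\bigr).
\]
Its coefficients, as a polynomial in $Y$, are holomorphic germs at
$\xi=0$.

Let $R=32kr/\eta$ and suppose that the conclusion fails for some
$\lambda\ne0$. The set $\xi^{-1}(\{\tau\lambda:|\tau|<R\})$ is a Riemann
surface and a finite branched covering of the disc $|\tau|<R$. It
projects to the curve over $\CC\lambda$, and on it
$\nu<R\|\lambda\|\le64k^2r/\eta$. So the union of its components that
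meet $\tilde S$ has fiber exactly $\tilde S$ over $\tau=0$. The
elementary symmetric functions of $y$ on the fibers of this union are
holomorphic in the disc. Thus the coefficients of $Q(\tau\lambda,Y)$
extend to $|\tau|<R$.

If this happens with probability more than $\eta$, then by
Lemma~\ref{lemma:hartogs} the coefficients of $Q$ extend to the ball
$\|\xi\|<r$. The function $Q(\xi(z),y(z))$ is then holomorphic on the
manifold $\{z\in Z:\|\xi(z)\|<r\}$. It vanishes near $\tilde S$, and
hence on every component that meets $\tilde S$. Lifting the given path to
$Z$, we find in such a component a point of
$\xi^{-1}(0)\setminus\tilde S$. But $Q(0,y(z))\ne0$ at such a point $z$,
by the choice of $y$.
\end{proof}

There are too many sets $S$ for a union bound. Instead we use several
lines, with decreasing radii.

\begin{thm} \label{thm:lines}
Let $V$ be a centered family of size $s$ and degree $\delta$. Let
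$K\ge1$, $m>\log\delta$, and let $\lambda_1,\dots,\lambda_m\in\CC^k$ be
independent and random. With high probability, any two points of $W$ that
are joined by a path of depth at most $K$ are also joined by a path of
depth $\poly(s,K,m)$ lying over $\CC\lambda_1\cup\dots\cup\CC\lambda_m$.
\end{thm}
\begin{proof}
Put $\eta=2^{-s}/(m\delta)$, $\Gamma=64k^2/\eta$ and
$r_i=\Gamma^{m-i}2^{2K+1}$ for $0\le i\le m$. A path of depth at most $K$
lies in $\{\nu<r_m\}$. For $w\in W$ let $W_i(w)$ be the set of points of
$W$ in the same component of $\{\nu<r_i\}$ as $w$. Let $C_i(w)$ be the
class of $w$ under the equivalence relation on $W$ generated by the paths
in $\{\nu<r_{j-1}\}$ over $\CC\lambda_j$, for $1\le j\le i$. We claim
that with probability at least $1-i\delta\eta$,
\begin{equation} \label{eq:double}
\text{for all }w\in W,\qquad C_i(w)\supseteq W_i(w)\quad\text{or}\quad
|C_i(w)|\ge2^i.
\end{equation}
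This is clear for $i=0$. Assume it for $i$, with
$\lambda_1,\dots,\lambda_i$ fixed, and let $w\in W$. There is nothing to
prove if $C_i(w)\supseteq W_{i+1}(w)$. Otherwise $C_i(w)$ does not
contain the larger set $W_i(w)$, so $|C_i(w)|\ge2^i$. Moreover a path in
$\{\nu<r_{i+1}\}$ joins $S=C_i(w)\cap W_i(w)$ to its complement. By
Lemma~\ref{lemma:cut}, with probability at least $1-\eta$ a path in
$\{\nu<r_i\}$ over $\CC\lambda_{i+1}$ joins $S$ to a point
$w'\in W\setminus S$. Then $w'\in W_i(w)$, so $w'\notin C_i(w)$. The
class $C_i(w')$ misses $w\in W_i(w')$, and therefore also has at least
$2^i$ elements. Hence $|C_{i+1}(w)|\ge2^{i+1}$. A union bound over $w$
proves the claim.

Since $2^m>\delta$, (\ref{eq:double}) gives $C_m(w)\supseteq W_m(w)$. It
remains to bound the depth of a path in $\{\nu<r_0\}$ between distinct
points of $W$. Note that $\log r_0=\poly(s,K,m)$. The points of the path
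with $\|t\|\ge\theta$ are covered by (\ref{eq:outside}). Any other point
lies on a sheet which also contains a point of the path with
$\|t\|=\theta$, and so (\ref{eq:harnack}) applies.
\end{proof}

\section{The algorithm} \label{sec:algorithm}
Theorem~\ref{thm:lines} does not tell us where on the lines the good
paths are. We therefore explore each curve completely, down to a given
depth.

\subsection{Charts}
In this subsection and the next $k=1$. Write $D(t_0,r)$ for the open disc
in $\CC$. For $p\in V$ let $r(p)\le\infty$ be the largest radius such that
the local inverse $\varphi_p$ of $t$ at $p$ extends to a holomorphic map
$D(t(p),r(p))\to V$. For $h<r(p)$, the \emph{chart} $(p,h)$ is the set
$\varphi_p(D(t(p),h))$. If $p'$ is in its closure, then
$r(p)-h\le r(p')\le r(p)+h$.

Suppose that $p$ has depth at most $K$ and that $r\le\min(r(p),2^K)$. By
(\ref{eq:growth}), the function $(K+2)s-\log|P\circ\varphi_p|$ is
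nonnegative and harmonic on $D(t(p),r)$. Harnack's inequality shows that
\begin{equation} \label{eq:half}
\text{the points of }\varphi_p(D(t(p),r/2))\text{ have depth at most }
K'=3(K+2)s+3K.
\end{equation}

\begin{lemma} \label{lemma:chart}
Let $p$ have depth at most $K$, with $t(p)$ dyadic of bit length
$\poly(s,K)$. Let $T\in[1,2^K]$ be a power of two and $r=\min(r(p),T)$.
\begin{enumerate}
\item In time $\poly(s,K,b)$ we can compute a polynomial map $\Phi_b$
  with $\|\Phi_b-\varphi_p\|\le2^{-b}$ on $D(t(p),r/3)$.
\item In time $\poly(s,K)$ we can compute a power of two $h$ with
  $r/32<h\le r/4$.
\end{enumerate}
Moreover $r\ge2^{-\poly(s,K)}$.
\end{lemma}
\begin{proof}
Let $p=(t_0,x_0)$. The last claim follows from Lemma~\ref{lemma:newton}
with $y=x_0$.

(1) Round $x_0$ and the constants of the circuit to $\poly(s,K,b)$ bits,
and subtract a small constant from the rounded system. This gives a
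system $\tilde f$ with dyadic coefficients which vanishes exactly at the
rounded point $\tilde p$. By (\ref{eq:half}) and
Lemma~\ref{lemma:newton}, the branch of $\{\tilde f=0\}$ through
$\tilde p$ is holomorphic on $D(t_0,r/2)$ and is within $2^{-b-1}$ of
$\varphi_p$ there. By Cauchy's estimates, a Taylor polynomial $\Phi_b$ of
this branch of degree $\poly(s,K,b)$ has the required accuracy.

The Taylor coefficients are found exactly, one at a time, by solving
linear systems. This does not require knowledge of $r$. To bound their
bit length, move $\tilde p$ to the origin and write the equations as
$x=G(t,x)$, where $G$ has no constant term and no term linear in $x$
alone. Let $d$ be a common denominator of $G$, of bit length $\poly$.
After the substitution $t=d^2t'$, $x=dx'$ the equations have the same
form with Gaussian integer coefficients. So the $j$-th Taylor coefficient
has denominator dividing $d^{2j}$. Its modulus is bounded by Cauchy's
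estimates.

(2) For $h'=T,T/2,\dots$ test whether the inequalities
\[
\|\Phi_b(t)\|\le2^{K_1},\qquad|\tilde P(\Phi_b(t))|\ge2^{-K_1},\qquad
\|\tilde f(\Phi_b(t))\|\le2^{-b/2}
\]
hold on $D(t_0,h')$, where $\tilde P$ is the rounding of $P$. This is a
sentence in two real variables and can be decided in polynomial time
\cite{BPR}. Choose first $K_1$ and then $b$ as large enough polynomials in
$s$ and $K$. By (\ref{eq:half}) and (1), the test succeeds when
$h'\le r/3$. Whenever it succeeds, Lemma~\ref{lemma:newton} gives a branch
of $\{f=0,\ P\ne0\}$ through $p$ over the whole disc, so $h'\le r$. Take
$h=h'/4$ for the first successful $h'$.
\end{proof}

Small charts are needed only near zeros of $P$ on the same sheet, and
these are few.

\begin{lemma} \label{lemma:count}
For every $h>0$ there are $O(s^3\delta)$ points $p\in V$ with
$t(p)\in\frac h{128}\ZZ[i]$ and $r(p)\le33h$.
\end{lemma}
\begin{proof}
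Let $\bar V$ be the smooth completion of $V$ with the poles of $t$
removed. Then $t:\bar V\to\CC$ is a branched covering of degree $\delta$.
By (\ref{eq:growth}), $P$ and $Px$ are holomorphic on $\bar V$, so
$\bar V\setminus V$ is the set of zeros of $P$. For such a zero $z$ let
$\mu_z$ be its multiplicity and $e_z$ the ramification index of $t$. We
have $\sum\mu_z=\deg N\le s\delta$.

We first show that $e_z\le3s^2\mu_z$. Choose a local coordinate $v$ with
$t=t(z)+v^{e_z}$. Then $x(v)$ has a pole of order at most $\mu_z$. Write
$f(t,x)-f(t,y)=H(t,x,y)(x-y)$, where $H$ is a matrix of polynomials of
degree at most $s$ with $\det H(t,x,x)=\Delta$. The function
\[
G(v,v')=(vv')^{s^2\mu_z}\det H(t(v),x(v),x(v'))
\]
is holomorphic near $(0,0)$. If $\zeta^{e_z}=1$ and $\zeta\ne1$, then
$x(v)$ and $x(\zeta v)$ are distinct solutions over the same $t$, so $G$
vanishes on the line $v'=\zeta v$. Hence $G$ vanishes to order at least
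$e_z-1$ at the origin. On the other hand $G(v,v)=v^{2s^2\mu_z}P/P'$
vanishes to order at most $(2s^2+s+1)\mu_z$. This proves the inequality.

Now let $p$ be as in the statement. Along each radius of $D(t(p),r(p))$,
the map $\varphi_p$ has a limit in $\bar V$. If all these limits were in
$V$, then $\varphi_p$ would extend to a larger disc. So one of them is a
zero $z$ of $P$. Given $z$, there are $O(1)$ choices for $t(p)$. The
segment from $t(z)$ to $t(p)$ has at most $e_z$ lifts which start at $z$
and then stay in $V$. The number of points $p$ is thus $O(\sum e_z)$.
\end{proof}

\subsection{Exploring a curve}
\begin{lemma} \label{lemma:explore}
Let $K\ge1$ be an integer and let some start points in $V$ over $t=0$ or
$t=1$ be given. With $\delta\cdot\poly(s,K)$ bit operations we can compute
charts as in Lemma~\ref{lemma:chart} which cover all points joined to a
start point by a path of depth at most $K$. The start points may be
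supplied during the computation, a repeated one at cost $\poly(s,K)$.
\end{lemma}
\begin{proof}
Let $T=2^K$ and let $K'$ be as in (\ref{eq:half}). We keep a queue of
points, into which the start points are put. A point $p$ taken from the
queue is discarded if $|t(p)|>2T$ or if its depth exceeds $K'+1$. It is
also discarded if it has been accepted before. Otherwise it is accepted,
except that we may discard it if its depth exceeds $K'$; thus an
approximate test suffices. For an accepted point we compute $h=h(p)$ by
Lemma~\ref{lemma:chart}, record the chart $(p,h)$, and add to the queue
the $O(1)$ points
\[
\varphi_p(t'),\qquad t'\in\tfrac h{128}\ZZ[i],\quad|t'-t(p)|\le h.
\]

Consider an accepted point $p'$ produced from $p$. If $r(p)\le T$, then
$r(p')\le33h$. There are $\poly$ possible values of $h$, so
Lemma~\ref{lemma:count} bounds the number of such $p'$ by
$\delta\cdot\poly$. If $r(p)>T$, then $h>T/32$, which leaves $O(1)$ values
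for $t(p')$ and $O(\delta)$ points. There are at most $2\delta$ distinct
start points. Distinct accepted points are at distance at least
$2^{-\poly}$ by Lemma~\ref{lemma:newton}, so they can be stored as in
Section~\ref{sec:families}. This proves the time bound.

Suppose that a path of depth at most $K$ from a start point leaves the
union of the charts. Its first point $q$ outside the union is in the
closure of some chart $(p,h)$. One of the points $p'$ produced from $p$
satisfies $|t(p')-t(q)|\le h/64$. Since $r(q)\ge3h$, we may apply
(\ref{eq:half}) at $q$ with $r=h$, and we see that $p'$ is accepted at
some time. As $\min(r(p'),T)\ge3h$, we have $h(p')>3h/32$. So the chart of
$p'$ contains $q$, a contradiction.
\end{proof}

\subsection{All solutions from one}
We return to an arbitrary number $k$ of parameters.

\begin{thm} \label{thm:family}
Let $V$ be a family of size $s$ and degree $\delta$. Suppose that we are
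given a point $p_0\in V$ of depth at most $s$ and a parameter $t^*$ with
$\|t^*\|\le2^s$. With $\delta\cdot\poly(s)$ bit operations we can compute
a list of points of $V$ over $t^*$ which contains every such point that
is joined to $p_0$ by a path of depth at most $s$.
\end{thm}
\begin{proof}
Translate $t$ at random. With high probability the family is now centered
of size $\poly(s)$, and $t(p_0)$ and $t^*$ have norm at least
$2^{-\poly}$. Let $m=s^2>\log\delta$ and choose random vectors
$\lambda_1,\dots,\lambda_m$, which satisfy the same lower bound. Put
$\lambda_0=t(p_0)$ and $\lambda_{m+1}=t^*$.

Run the procedure of Lemma~\ref{lemma:explore} on the curves over
$\CC\lambda_0,\dots,\CC\lambda_{m+1}$, with a sufficiently large
$K=\poly(s)$. Initially the only start point is $p_0$, over $\tau=1$ on the
first curve. Whenever a new chart contains a point over $\tau=0$, supply
that point as a start point to all the curves. When all queues are empty,
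return the points over $\tau=1$ in the charts of the last curve. The cost
is $\delta\cdot\poly(s)$.

Let $p^*$ be one of the required points. By Lemma~\ref{lemma:descent},
$p_0$ is joined over $\CC\lambda_0$ to some $w_0\in W$, and $p^*$ is
joined over $\CC\lambda_{m+1}$ to some $w^*\in W$, by paths of depth
$\poly(s)$. So a path of depth $\poly(s)$ joins $w_0$ to $w^*$. By
Theorem~\ref{thm:lines} they are also joined by a chain of paths of depth
$\poly(s)$, each lying over one of $\CC\lambda_1,\dots,\CC\lambda_m$ and
having its ends in $W$. Let $K$ exceed all these depths.
Lemma~\ref{lemma:explore} then shows that we find in turn $w_0$, the
points of the chain, $w^*$ and $p^*$.
\end{proof}

\section{Linear sections} \label{sec:sections}
For linear sections of a variety no growth condition is needed. Let $F$
be a system of forms of size at most $s$, and let $X\subset\PP^n$ be an
irreducible component of its zero set, of degree $\delta$ and codimension
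$c$ with $0<c<n$. After multiplying by powers of the variables we may
assume that the forms have the same degree. Unless a chart is specified,
points of $\PP^n$ are represented by unit vectors. We write $\sigma_j$ for
the $j$-th largest singular value, so that $z\in X$ is $s$-regular if
$\sigma_c(J_F(z))\ge2^{-s}$.

Squaring the system and choosing a projection create new ill-conditioned
points. The following lemma lets us go around them.

\begin{lemma} \label{lemma:avoid}
Every set $\Omega$ of $s$-regular points of $X$ has a subset $\Sigma$ of
at most $2^{\poly(s)}$ points with the following property. Let $z,z'$ be
joined by a path in $\Omega$, and let $q$ be a form of size at most $K$
with $|q|\ge2^{-K}$ on $\Sigma\cup\{z,z'\}$. Then $z$ and $z'$ are joined
by a path in $X$ on which $|q|\ge2^{-\poly(s,K)}$.
\end{lemma}
\begin{proof}
Let $\hat X$ be the cone over $X$ and let $y$ be an $s$-regular unit
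vector. Choose a matrix $A$ with $c$ orthonormal rows such that
$\sigma_c(AJ_F(y))\ge2^{-s}$. By Lemma~\ref{lemma:newton}, in a
neighborhood of $y$ of radius $2^{-\poly(s)}$ the set $\{AF=0\}$ is a
holomorphic graph over a ball in $\ker J_F(y)$. The part of $\hat X$ in
this neighborhood is an analytic subset of the graph of the same
dimension, so the two agree. Hence there is $\kappa=2^{-\poly(s)}$ with
the following property. For each $y'\in\hat X$ with $\|y'-y\|\le\kappa$
there is a holomorphic map $\omega:D(0,1)\to\hat X$ with $\omega(0)=y$,
$\omega(1/8)=y'$ and $\|\omega-y\|\le1/2$.

Let $\Sigma$ be a $\kappa/3$-net in the set of unit vectors representing
$\Omega$. The given path yields a chain from $z$ to $z'$ through points
of $\Sigma$, with steps at most $\kappa$. It suffices to join two
consecutive points $y,y'$. The function $\psi=q\circ\omega$ is bounded by
$2^{\poly}$ and has modulus at least $2^{-K}$ at $0$ and $1/8$. By
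Jensen's formula it has $\poly$ zeros $\zeta_i$ in $D(0,1/2)$. By Cauchy's
estimates they are at distance at least $2^{-\poly}$ from $0$ and $1/8$.
The quotient $\psi/\prod(\zeta-\zeta_i)$ is bounded by $2^{\poly}$ by the
maximum principle, and so it has modulus at least $2^{-\poly}$ on
$D(0,1/4)$ by Harnack's inequality. Now join $0$ to $1/8$ in this disc,
keeping distance $2^{-\poly}$ from the $\zeta_i$.
\end{proof}

\begin{thm} \label{thm:sections}
Let $L$ be defined by linear forms $\ell=(\ell_1,\dots,\ell_{n-c})$ of
size at most $s$. Suppose that we are given $F$, $\ell$ and an
$s$-regular point $z_0\in X$. With $\delta\cdot\poly(s)$ bit operations we
can compute a list of isolated points of $X\cap L$ which contains every
$z\in X\cap L$ such that $\sigma_n(J_{(F,\ell)}(z))\ge2^{-s}$ and $z$ is
joined to $z_0$ by a path of $s$-regular points of $X$.
\end{thm}
\begin{proof}
Call the points to be found targets. There are at most $\delta$ of them.

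\emph{Random coordinates.} Choose a random matrix $A$ with $c$ rows and a
random square matrix $g$ with columns $g_0,\dots,g_n\in\CC^{n+1}$. Put
$(f_1,\dots,f_n)=(AF,\ell)$ and define, for $c\le j\le n$, the forms
\[
\Delta_j=\det\bigl(J_{(f_1,\dots,f_j)}\cdot(g_1,\dots,g_j)\bigr),\qquad
P_j=\Delta_c\cdots\Delta_j,\qquad q_0(z)=\det(z,g_1,\dots,g_n).
\]
Let $\Sigma$ be given by Lemma~\ref{lemma:avoid} for the set of all
$s$-regular points. With high probability the following numbers have
modulus at least $2^{-\poly}$: the determinant of $g$, the values of $q_0$
and $\Delta_c$ on $\Sigma\cup\{z_0\}$, and the values of $q_0$ and of all
$\Delta_j$ at the targets. Indeed, each of them is a polynomial in
$(A,g)$ of degree at most $2n$. It has modulus at least $2^{-sn}$ when $A$
is isometric on the image of $J_F(z)$, which has dimension $c$, and the
$g_i$ are suitable orthonormal vectors. So (\ref{eq:remez}) applies.

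Let $X_j$ be the union of the components of codimension $j$ of
$X\cap\{f_{c+1}=\dots=f_j=0\}$. It has degree at most $\delta$ by
B\'ezout's inequality. Its Chow form is a nonzero polynomial of degree at
most $j\delta$ in $g'=(g_1,\dots,g_j)$ which vanishes whenever the span of
these vectors meets $X_j$. By Lemma~\ref{lemma:tube} we may assume that
$g'$ is at distance at least $\rho=2^{-\poly}$ from its zeros. Write a
nonzero vector in the cone over $X_j$ as $g'u'+v$, where $v$ is a
combination of the other columns of $g$. If $u'\ne0$, this vector is in
the image of $g'+vu'^*/\|u'\|^2$. Therefore
\begin{equation} \label{eq:noether}
\|u'\|\le\|v\|/\rho.
\end{equation}

Choose a random $a\in\CC^n$ and pass to the affine coordinates $u$ given
by $z=g\cdot(1,u+a)$. Let $V_j$ be the set of points of $X$ in this chart
with $f_{c+1}=\dots=f_j=0$ and $P_j\ne0$. It is contained in $X_j$. Put
$x=(u_1,\dots,u_j)$ and $t=(u_{j+1},\dots,u_n)$. By (\ref{eq:noether}),
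\begin{equation} \label{eq:linear}
\|x\|\le2^{\poly}(1+\|t\|)\qquad\text{on }V_j.
\end{equation}
Thus, for $j<n$, $V_j$ is a family of degree at most $\delta$ with
equations $f_1,\dots,f_j$ and $P=P_j$. By the choice of $a$, with high
probability these families are centered, of a common size $s_1=\poly(s)$
with $s_1\ge n$. Let $W_j\subseteq V_j$ be the fiber over $t=0$, and let
$W_n=V_n$. The set $W_{j+1}$ lies on the curve $C_j\subseteq V_j$ over the
first coordinate axis.

\emph{Connecting a target to $W_c$.} A target is a point $w_n\in W_n$
with $|P_n(w_n)|\ge2^{-\poly}$. Given $w_{j+1}\in W_{j+1}$,
Lemma~\ref{lemma:descent} gives a path $\gamma_j$ in $C_j$ from $w_{j+1}$
to a point $w_j\in W_j$. Put $E_j=2(s_1+1)-\log|P_j(w_j)|$. By
(\ref{eq:linear}) the coordinates and $\Delta_{j+1}$ are bounded by
$2^{\poly}$ on $W_{j+1}$. The lemma therefore gives
\[
E_j\le(1+1/s_1)(E_{j+1}+B),
\]
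with $B=\poly(s)$ independent of $j$. Since $(1+1/s_1)^n<3$, all the $E_j$
are at most $\poly(s)$. Hence all the paths $\gamma_j$ have depth
$\poly(s)$, both in $V_j$ and in $V_c$. Lemma~\ref{lemma:avoid} with
$q=q_0\Delta_c$ gives a path of depth $\poly(s)$ in $V_c$ from $z_0$ to
$w_n$. So there is such a path from $z_0$ to $w_c$.

\emph{The computation.} Apply Theorem~\ref{thm:family} to $V_c$, with
$p_0=z_0$ and $t^*=0$. We obtain a subset of $W_c$ which contains $w_c$
for every target. Suppose that we have a subset of $W_j$ containing the
points $w_j$. Use it as the set of start points in
Lemma~\ref{lemma:explore} for $C_j$, with $K=\poly(s)$ exceeding the depth
of the paths $\gamma_j$. Then each $w_{j+1}$ lies in one of the computed
charts $(p,h)$.

The function $\psi=f_{j+1}\circ\varphi_p$ is bounded by $2^{\poly}$ on
$D(t(p),4h/3)$, and $h\ge2^{-\poly}$. It has a zero at $t(w_{j+1})$, where
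its derivative $\Delta_{j+1}/\Delta_j$ has modulus at least $2^{-\poly}$.
Lemma~\ref{lemma:chart} gives a polynomial within $2^{\poly(s)-b}$ of
$\psi$ on this disc. By Rouch\'e's theorem it has a root within
$2^{\poly(s)-b}$ of that zero. Take $b=\poly(s)$ large. For every chart in
which this polynomial is nonzero, approximate its roots in
$D(t(p),5h/4)$, which takes polynomial time \cite{Pan}. Keep the
corresponding points at which $|P_{j+1}|$ is not far below the lower
bound proved for $|P_{j+1}(w_{j+1})|$. Lemma~\ref{lemma:newton} turns each
of them into a simple zero of $f_1,\dots,f_{j+1}$ in the variables
$u_1,\dots,u_{j+1}$. By the uniqueness in that lemma this zero lies on the
branch $\varphi_p$, and hence in $W_{j+1}$. After removing repetitions we
have a subset of $W_{j+1}$ containing the points $w_{j+1}$. Each of the
$n-c$ steps costs $\delta\cdot\poly(s)$, and the last one gives the
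required list.
\end{proof}

\begin{coro} \label{coro:witness}
Suppose that all points of $X$ are $s$-regular. Given $F$, $c$ and one
point of $X$, we can compute $\delta$ and a witness set of $X$ with
$\delta\cdot\poly(s)$ bit operations.
\end{coro}
\begin{proof}
Choose coordinates as in the last proof and let
$L=\{u_{c+1}=\dots=u_n=0\}$. The center of the projection misses $X$, so
the family $V_c$ has degree exactly $\delta$. It is centered, and its
sheets over a ball of radius $2^{-\poly}$ are bounded by
(\ref{eq:linear}). By Cauchy's estimates they meet $L$ at angles at least
$2^{-\poly}$. Thus $\sigma_n(J_{(F,\ell)})\ge2^{-\poly}$ at all $\delta$
points of $X\cap L$. Since $X$ is path connected,
Theorem~\ref{thm:sections}, with $\poly(s)$ in place of $s$, finds them all.
\end{proof}

\subsection{Bottlenecks}
Theorem~\ref{thm:sections} and Lemma~\ref{lemma:avoid} carry over to affine
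varieties by homogenization, if we add $\|z\|\le2^s$ to the definition of
an $s$-regular point.

Let $X,Y\subset\CC^n$ be smooth irreducible varieties satisfying the
assumptions of \cite{Ek}. That is, $\EDD{X}$ and $\EDD{Y}$ are nonzero,
and the intersections of their closures with the hyperplane at infinity
are smooth and transversal to the isotropic quadric. Let $Z=X\times Y$ be
given as a component, of codimension $c$, of the zero set of a system $F$
of size at most $s$. The bottlenecks correspond to the critical points
with $x\ne y$ of the function $d(x,y)=\frac12\sum(x_i-y_i)^2$ on $Z$.

\begin{coro} \label{coro:bottlenecks}
Let an $s$-regular point $z_0\in Z$ be given. With
$\EDD{X}\EDD{Y}\cdot\poly(s)$ bit operations we can compute a list of
critical points of $d|_Z$. It contains every critical point which is
joined to $z_0$ by a path of $s$-regular points and at which all singular
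values of the Hessian of $d|_Z$ are at least $2^{-s}$.
\end{coro}
\begin{proof}
The correspondence $\mathcal E=\{(z,p):z\in Z,\ (z-p)\perp T_zZ\}$ is
irreducible of dimension $2n$, and its closure has degree
$\EDD{X}\EDD{Y}$ by \cite[Lemma 3.5]{Ek}. The critical points
$z=(x,y)$ are given by its intersection with the linear space $p=(y,x)$.

For random matrices $A$ and $G$, with $c$ rows and $c$ columns
respectively, put
\[
q=\det(AJ_FG),\qquad\Pi=I-G(AJ_FG)^{-1}AJ_F,\qquad e(z,p)=q\,(z-p)^T\Pi.
\]
The entries of $e$ are polynomials of size $\poly(s)$. At points of $Z$
with $q\ne0$, the matrix $\Pi$ is a projection onto $T_zZ$, so
$F=e=0$ defines $\mathcal E$ locally. The Jacobian matrix of $(F,e)$ is
block triangular with diagonal blocks $J_F$ and $-q\Pi^T$, and the nonzero
singular values of a projection are at least $1$. Hence a point of
$\mathcal E$ is $\poly$-regular if its norm is at most $2^{\poly}$ and
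$|q|\ge2^{-\poly}$.

Let $z=(x,y)$ be one of the required points. Apply (\ref{eq:remez}) and
Lemma~\ref{lemma:avoid} to the product of the homogenization of $q$ and
the homogenizing variable. With high probability we get a path from $z_0$
to $z$ in $Z$, of norm at most $2^{\poly}$, on which $|q|\ge2^{-\poly}$.
Lift it to $\mathcal E$ along the diagonal $p=z$, and continue along a
segment in the fiber to $p=(y,x)$. This is a path of $\poly$-regular
points. Finally, on the linear space $e=q\,(\nabla d)^T\Pi$. Its
derivative at $z$ in a direction $v\in T_zZ$ is $qH(v,\Pi\,\cdot\,)$, where
$H$ is the Hessian. So the full system has smallest singular value at
least $2^{-\poly}$ at this point, and Theorem~\ref{thm:sections} applies.
\end{proof}

\section{Examples} \label{sec:examples}

\begin{ex} \label{ex:conic}
Consider the conic $x^2=t^2-a^2$ for small $a>0$. The points $(\pm a,0)$
form a bottleneck of width $2a$. A loop in the $t$-plane can exchange the
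two solutions only if it meets the segment $[-a,a]$. A random triangle
does so with probability $O(a)$, so monodromy along such loops needs on
the order of $1/a$ attempts. On the other hand, the two solutions over
$t=1$ are joined by a path of depth $O(\log(1/a))$, and
Theorem~\ref{thm:family} finds one from the other in time polynomial in
$\log(1/a)$.

For $a=0$ the curve is reducible. An algorithm that returns exactly the
solutions on the component of the given point must distinguish $a$ from
$0$, and so it must read on the order of $\log(1/a)$ bits of the input.
This is so although both solutions are well-conditioned. Hence the
condition on paths cannot be omitted from our theorems.
\end{ex}

\begin{ex}
Let $X$ be the variety of $(m+1)\times(m+1)$ matrices of rank one, defined
by the $2\times2$ minors. It has codimension $m^2$ and degree
$\binom{2m}{m}<4^m$. By unitary invariance, the $m^2$ nonzero singular
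values of $J_F$ are equal to $1$ at every point.
Corollary~\ref{coro:witness} therefore gives a witness set in time
$4^m\poly(m)$, using only the equations and one point. If the system is
squared and solved one equation at a time, one passes through a variety
of degree $2^{m^2-1}$.
\end{ex}

\begin{ex}
A general rational normal curve in $\CC^n$ has Euclidean distance degree
$3n-2$, but the multihomogeneous homotopy used for the start points in
\cite{Ek} has $n2^{n-1}$ paths. For a pair of such curves, the bound of
Corollary~\ref{coro:bottlenecks} is $(3n-2)^2\poly(s)$, which is
polynomial in $s$.
\end{ex}

\section{Efficiency} \label{sec:efficiency}
A witness set consists of $\delta$ points, so the dependence on $\delta$
in our bounds is optimal. By Example~\ref{ex:conic}, the dependence on the
logarithm of the condition number along paths is optimal up to the
exponent. We have not tried to make this exponent small, and the algorithm
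has not been implemented. It explores curves by charts instead of
tracking a few straight loops, so our bounds do not apply to existing
monodromy software as it stands.

The algorithm does not need to know $\delta$, but it needs a value of $s$.
If none is available, one can double $s$ repeatedly. The points returned
are certified solutions, while completeness of the list is guaranteed only
once $s$ is large enough. When the number of solutions is known in
advance, for example from polar degrees or Chern classes as in \cite{Ek},
it provides a stopping criterion, and the total cost is that number times
a polynomial in the least sufficient $s$.

\end{document}
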